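\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\GL}{\mathbf{GL}}
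\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}

\title[Equivariant Boij--S\"oderberg decompositions]{Boij--S\"oderberg decompositions for equivariant modules and vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite length $\GL(V)$-equivariant module over $\Sym(V)$, and record its Betti table as a table of characters. Sam and Weyman conjectured that, after multiplication by a suitable character, this table is a Schur positive combination of the tables of pure resolutions. We prove this conjecture. The proof applies to every reductive group acting on $V$, and so includes multigraded modules. It also gives the corresponding decomposition for cohomology tables of equivariant vector bundles on projective space. We characterize both kinds of tables up to a factor, and we refine the Herzog--Huneke--Srinivasan multiplicity bounds to inequalities between characters.
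\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $V$ be a complex vector space of dimension $n$ and let $A=\Sym(V)$. The subject of this paper is the question of which representations can occur in the minimal free resolution of a finite length $A$-module with a group action. The main examples are the group $\GL(V)$ and its maximal torus.

When there is no group, the answer is known up to a scalar. Eisenbud and Schreyer \cite{es}, confirming conjectures of Boij and S\"oderberg \cite{bs}, proved that some multiple of the Betti table is a sum of tables of pure resolutions. The pure resolutions of \cite{olver} and \cite{efw} are $\GL(V)$-equivariant, and Eisenbud, Fl\o ystad and Weyman asked for an equivariant form of the whole theory \cite[Problem~6.5]{efw}. Sam and Weyman proposed one in \cite[Introduction and \S 4]{sw}. In it the Betti numbers become characters, and taking a multiple becomes tensoring with a representation. Their conjecture has a ``weak'' version, which is the analogue of the Eisenbud--Schreyer theorem, and a ``strong'' version, which asks for a filtration of complexes. We prove the former, and do not consider the latter.

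\subsection{Statement of results}

Let $G$ be a reductive group acting linearly on $V$. We write $M_d$ for the equivariant module with a pure resolution of degree sequence $d$, and $\cE_f$ for the irreducible homogeneous bundle on $\bP=\Proj(A)$ with root sequence $f$ (see \S\ref{ss:families}). Our results are the following.
\begin{enumerate}[1.]
\item \label{item:mod} For every finite length $G$-equivariant graded $A$-module $M$, there are representations $W \ne 0$ and $W_d$ of $G$, with almost all $W_d$ zero, such that
\[
W \otimes \Tor^A_p(M,\bC)_j \cong \bigoplus_d W_d \otimes \Tor^A_p(M_d,\bC)_j
\]
for all $p$ and $j$ (Theorem~\ref{thm:main}). The case $G=\GL(V)$ is the conjecture of Sam and Weyman.
\item \label{item:bun} For every $G$-equivariant vector bundle $\cE$ on $\bP$, there are representations $W \ne 0$ and $W_f$, with almost all $W_f$ zero, such that
\[
W \otimes \rH^q(\bP,\cE(j)) \cong \bigoplus_f W_f \otimes \rH^q(\bP,\cE_f(j))
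\]
for all $q$ and $j$ (Theorem~\ref{thm:main}). This includes homogeneous bundles and toric vector bundles.
\item For connected $G$, explicit linear equations and inequalities decide whether a table of characters is, up to a factor, the Betti table of a finite length module or the cohomology table of a vector bundle (Theorem~\ref{thm:char}).
\item If $G$ is connected and $M$ is generated in one degree, then the character of $M$ is bounded above and below in terms of its generators and the extreme degrees of its syzygies (Corollary~\ref{cor:mult}).
\end{enumerate}

\begin{example}
Let $G$ be the diagonal torus in $\GL_2$ and let $M=\bC[x,y]/(x,y^2)$. Put $h=x^2+xy+y^2$. List the characters of $\Tor_0$ in degree $0$, $\Tor_1$ in degrees $1$ and $2$, and $\Tor_2$ in degree $3$. Result~\ref{item:mod} is then the identity
\[
h \cdot (1;\ x,\ y^2;\ xy^2)=x \cdot (x+y;\ h,\ 0;\ x^2y^2)+y^2 \cdot (1;\ 0,\ h;\ x^2y+xy^2).
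\]
The tables on the right are determinant twists of those of $M_{(0,1,3)}$ and $M_{(0,2,3)}$. The factor $h$ cannot be replaced by an integer.
\end{example}

\subsection{Torsion and generic objects}

Our setting has a parallel in the work of Sam and Snowden \cite{ss} on equivariant modules over $\Sym(\bC^\infty)$. They separate the torsion modules from the generic category, which is the Serre quotient by the torsion modules. Each half has a distinguished family indexed by partitions: the injective torsion modules $I_\lambda$, and the simple generic objects $L_\lambda$. The halves are compared through the derived section functor, and the resulting invariants take values in the representation ring.

In finitely many variables the generic category consists of equivariant sheaves on $\bP$, and the derived section functor is sheaf cohomology. Up to twists, $I_\lambda$ and $L_\lambda$ become $M_d$ and $\cE_f$; compare \cite[\S\S 4.3, 7.4]{ss}. Results~\ref{item:mod} and~\ref{item:bun} say that these two families account for all tables in their respective halves. Each family supplies the inequalities for the other half, because the resolution of a torsion module becomes exact in the generic category.

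The new difficulty is that the representation ring is only partially ordered. The Boij--S\"oderberg algorithm repeatedly takes the least of several ratios, and ratios of characters need not be comparable. In fact, the equivariant form of the algorithm is known to fail \cite[\S 4.3]{sw}. We instead run an algorithm separately at each positive real point of a maximal torus. The pure tables it uses vary with the point. Our main technical result, Theorem~\ref{thm:patch}, shows that a single decomposition with subtraction-free rational coefficients nevertheless exists.

\subsection{Relation to earlier work}

For trivial $G$, results~\ref{item:mod} and~\ref{item:bun} are the decomposition theorems of \cite{es} in characteristic zero. For $\GL(V)$, result~\ref{item:mod} was known, as far as we are aware, only in the special cases treated in \cite[\S 4]{sw}. For the maximal torus, Fl\o ystad \cite{floystad} found the linear span of the multigraded tables that are pure of a given type, and Boij and Fl\o ystad \cite{bf} studied the cone of such tables when $n=2$. A different equivariant theory, for modules over the coordinate ring of a space of matrices, is developed in \cite{fls}.

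The pairing in \S\ref{sec:pairing} is that of \cite{es}, and we prove its positivity in the manner of Eisenbud and Erman \cite{ee}. That it makes sense equivariantly was noted in \cite{sw}. The algorithms in \S\ref{sec:point} are adapted from \cite{bs, es}. Lemma~\ref{lem:handelman} is a form of a theorem of Handelman \cite{handelman}, whose work is also cited in \cite{sw}.

\subsection{Roadmap}

In \S\ref{sec:background} we set up the tables and recall the two families. We pair them in \S\ref{sec:pairing}, and in \S\ref{sec:point} we decompose tables of real numbers. The patching theorem is in \S\ref{sec:patch}, which involves no commutative algebra. The main results are deduced in \S\ref{sec:main}.

\subsection{Notation}

We assume $n \ge 2$. Representations are rational and finite dimensional, and $\rR(G)$ is the representation ring. A {\bf module} is a graded $A$-module with a compatible rational action of $G$ that preserves degrees, and a {\bf bundle} is a $G$-equivariant vector bundle on $\bP$. We have $\rH^0(\bP,\cO(1))=V$. Sequences of integers are compared termwise, and $\epsilon_\tau$ is the sequence with a $1$ in position $\tau$ and zeros elsewhere.

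\emph{The group $G$ is assumed to be connected everywhere except in Theorem~\ref{thm:main}.} We fix a maximal torus $T$, with character lattice $\Lambda$, and regard $\rR(G)$ as a subring of the ring $\bZ[\Lambda]$ of Laurent polynomials.

\section{Background} \label{sec:background}

This section records the linear equations satisfied by our tables, the basic examples, and the relevant notion of positivity.

\subsection{Tables}

For a finite length module $M$ and a bundle $\cE$, put
\[
\beta_{p,j}(M)=[\Tor_p^A(M,\bC)_j], \qquad \gamma_{q,j}(\cE)=[\rH^q(\bP,\cE(-j))].
\]
Let $e_p=[\bigwedge^p V]$ and $e(t)=\sum_p (-1)^p e_p t^p$. Let $R$ be a commutative $\rR(G)$-algebra.

A {\bf B-table} over $R$ is a finitely supported array $(\beta_{p,j})$ in $R$, with $0 \le p \le n$ and $j \in \bZ$, such that $\sum (-1)^p \beta_{p,j}t^j$ is divisible by $e(t)$ in $R[t^{\pm 1}]$. The array $\beta(M)$ is a B-table, since
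\begin{equation} \label{eq:hilb}
\sum_{p,j} (-1)^p \beta_{p,j}(M) t^j=e(t) \sum_j [M_j]t^j.
\end{equation}

A {\bf C-table} over $R$ is an array $(\gamma_{q,j})$ in $R$, with $0 \le q \le n-1$ and $j \in \bZ$, that has the following two properties. First, there are integers $a \le b$ such that
\begin{equation} \label{eq:window}
\gamma_{q,j}=0 \quad \text{if $q \ge 1$ and $j \le a+q$, or if $q \le n-2$ and $j>b+q$.}
\end{equation}
Second, the sums $\chi_j=\sum_q (-1)^q \gamma_{q,j}$ satisfy
\begin{equation} \label{eq:rec}
\sum_p (-1)^p e_p \chi_{j+p}=0 \qquad \text{for all $j$.}
\end{equation}
The array $\gamma(\cE)$ is a C-table: \eqref{eq:window} follows from Serre vanishing and duality, and \eqref{eq:rec} from the Koszul complex.

We say that a C-table {\bf lies in $[a,b]$} if \eqref{eq:window} holds. Such a table is determined by its entries with $a \le j \le b+n$. Indeed, these give at least $n$ consecutive values of $\chi_j$, hence all values, as $e_0$ and $e_n$ are units; and for each remaining $j$ only one $\gamma_{q,j}$ is allowed to be non-zero. A B-table {\bf lies in $[a,b]$} if $\beta_{p,j}=0$ unless $a+p \le j \le b+p$.

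For every B-table $\beta$ and C-table $\gamma$ we have
\begin{equation} \label{eq:euler}
\sum_{p,q,j} (-1)^{p-q} \beta_{p,j}\gamma_{q,j}=0,
\end{equation}
because by \eqref{eq:rec} the linear functional $t^j \mapsto \chi_j$ kills all multiples of $e(t)$.

\subsection{The two families} \label{ss:families}

Given a set $D=\{u_1<\cdots<u_n\}$ of integers, let $\bS(D)$ be the irreducible representation of $\GL(V)$ with highest weight $(-u_1,\dots,-u_n)-(n-1,\dots,1,0)$. We restrict it to $G$ when needed.

A {\bf degree sequence} is a sequence of integers $d=(d_0<\cdots<d_n)$. By \cite[\S 3]{efw} (see also \cite[\S 8]{olver} and \cite[\S 2.1]{sw}), there is a finite length $\GL(V)$-equivariant module $M_d$ such that
\[
\Tor_p^A(M_d,\bC)=\bS(d \setminus \{d_p\}), \quad \text{concentrated in degree $d_p$.}
\]
Our normalization differs from the one in those references by a degree shift and a power of the determinant.

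A {\bf root sequence} is a sequence of integers $f=(f_1<\cdots<f_{n-1})$. We put $f_n=\infty$ and $q_f(j)=\#\{i \mid f_i<j\}$. Let $\cR$ be the kernel of $V \otimes \cO \to \cO(1)$, and define $\cE_f=\bS_\mu(\cR) \otimes \cO(1-n)$, where $\bS_\mu$ is the rational Schur functor with $\mu_i=-f_i-(n-1-i)$. Bott's theorem \cite[Corollary~4.1.9]{weyman} gives
\[
\rH^q(\bP,\cE_f(-j))=\begin{cases} \bS(f \cup \{j\}) & \text{if $j \notin f$ and $q=q_f(j)$,} \\ 0 & \text{otherwise.} \end{cases}
\]

For $a \le b$, let $\cD(a,b)$ be the set of degree sequences with $a+p \le d_p \le b+p$ for all $p$, and let $\cF(a,b)$ be the set of root sequences with $a+i \le f_i \le b+i$ for all $i$. These sets are finite, and the corresponding tables $\beta(M_d)$ and $\gamma(\cE_f)$ lie in $[a,b]$.

\subsection{Positivity}

Let $K$ be the fraction field of $\bZ[\Lambda]$. Let $K_+$ be the set of fractions $P/Q$ in which $P$ and $Q \ne 0$ have nonnegative coefficients. This set is closed under addition, multiplication, and division by non-zero elements. A non-zero element of $K_+$ is a strictly positive continuous function on the positive part $\Omega=\Hom(\Lambda,\bR_{>0})$ of the torus.

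We call $\varphi \in \rR(G)$ {\bf stably positive} if $[W]\varphi$ is the class of a representation, possibly zero, for some representation $W \ne 0$.

\begin{lemma} \label{lem:clear}
Let $\varphi,\psi_1,\dots,\psi_N$ be arrays with entries in $\rR(G)$, and suppose $\varphi=\sum c_i\psi_i$ with $c_i \in K_+$. Then $[W]\varphi=\sum [W_i]\psi_i$ for some representations $W \ne 0$ and $W_i$. In particular, an element of $\rR(G)$ is stably positive if and only if it belongs to $K_+$.
\end{lemma}

\begin{proof}
Clear denominators to get $Q\varphi=\sum P_i\psi_i$, where $Q \ne 0$ and the $P_i$ have nonnegative integer coefficients. Summing this identity over the Weyl group, we may assume that $Q$ and the $P_i$ are invariant. Choose a dominant weight $\lambda$ such that $\lambda+\mu$ is dominant for each exponent $\mu$ occurring in $Q$ or in some $P_i$. Let $s_\lambda$ be the irreducible character of highest weight $\lambda$. If $P=\sum p_\mu x^\mu$ is one of these invariant polynomials, then the Weyl character formula gives $s_\lambda P=\sum p_\mu s_{\lambda+\mu}$, which is the character of a representation. It therefore suffices to multiply the identity by $s_\lambda$. For the last statement, take $N=1$ and $\psi_1=1$; the converse is clear.
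\end{proof}

\section{Pairing torsion modules with generic objects} \label{sec:pairing}

In \S\ref{ss:pos} we show that certain truncations of the sum \eqref{eq:euler} are positive when the tables come from a module and a bundle. In \S\ref{ss:eval} we evaluate these truncations in the two situations that we will need.

\subsection{Truncated Euler characteristics} \label{ss:pos}

For $s \in \bZ$, let $\Sigma_s$ be the set of pairs $(i,j) \in \bZ^2$ such that
\[
i \ge 2, \qquad \text{or} \qquad i=1 \text{ and } j \le s+1, \qquad \text{or} \qquad i=0 \text{ and } j \le s.
\]
For a B-table $\beta$ and a C-table $\gamma$, define
\[
\langle \beta,\gamma \rangle_s=\sum_{(p-q,\,j) \in \Sigma_s} (-1)^{p-q}\beta_{p,j}\gamma_{q,j}.
\]

\begin{proposition} \label{prop:pos}
For a finite length module $M$ and a bundle $\cE$, the Laurent polynomial $\langle \beta(M),\gamma(\cE) \rangle_s$ has nonnegative coefficients.
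\end{proposition}

\begin{proof}
Let $F$ be the equivariant minimal free resolution of $M$, and let $F^{\le j}$ be generated by the basis elements of degree at most $j$. By minimality, the $F^{\le j}$ form a finite filtration by subcomplexes, and the differential is zero on the graded pieces. Since $M$ is torsion, the complex of sheaves $\widetilde{F} \otimes \cE$ is exact. Computing its hypercohomology with a $T$-stable affine cover, we get a spectral sequence of representations of $T$,
\[
E^1_{i,j}=\bigoplus_{p-q=i} \Tor^A_p(M,\bC)_j \otimes \rH^q(\bP,\cE(-j)) \Longrightarrow 0,
\]
with differentials $E^m_{i,j} \to E^m_{i-1,j-m}$ for $m \ge 1$.

As the abutment is zero, the array $([E^1_{i,j}])$ is a sum of arrays, one for each differential. The array of a given differential has the character of its image in two positions, $(i,j)$ and $(i-1,j')$ with $j'<j$, and is zero elsewhere. It contributes to the pairing this character multiplied by
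\[
(-1)^i\big(1_{\Sigma_s}(i,j)-1_{\Sigma_s}(i-1,j')\big),
\]
where $1_{\Sigma_s}$ is the indicator function. This number is $0$ for $i \ge 3$ and for $i<0$, and it is visibly $0$ or $1$ for $i=0,2$. It is also $0$ or $1$ for $i=1$, since $j \le s+1$ implies $j' \le s$.
\end{proof}

\subsection{Two evaluations} \label{ss:eval}

The following lemmas hold for tables over any $R$.

\begin{lemma} \label{lem:B}
Let $d$ be a degree sequence with $d_{\tau+1}=d_\tau+1$. Put $s=d_\tau$ and $f=d \setminus \{s,s+1\}$.
\begin{enumerate}[\rm (a)]
\item If $d' \le d$, then $\langle \beta(M_{d'}),\gamma(\cE_f) \rangle_s=0$.
\item If $\beta$ is a B-table with $\beta_{p,j}=0$ for all $j<d_p$, then
\[
\langle \beta,\gamma(\cE_f) \rangle_s=\beta_{\tau,s}\,\gamma_{\tau,s}(\cE_f)-\beta_{\tau+1,s+1}\,\gamma_{\tau,s+1}(\cE_f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j \notin f$ and put $i=p-q_f(j)$. We claim that $(i,j) \in \Sigma_s$ if and only if $j \le d_p$. Counting the elements of $f$ below $j$ gives the following inequalities, which prove the claim.
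\[
\begin{array}{l|l|l}
 & j \le d_p & j>d_p \\ \hline
p<\tau & i \ge 0,\ j \le s & i<0 \\
p=\tau & i \ge 0,\ j \le s & i \le 0,\ j>s \\
p=\tau+1 & i \ge 1,\ j \le s+1 & i \le 1,\ j>s+1 \\
p \ge \tau+2 & i \ge 2 & i \le 1,\ j>s+1
\end{array}
\]
In (a), the truncated sum is therefore the entire sum \eqref{eq:euler}. In (b), only terms with $j=d_p \notin f$ remain. These have $p=\tau$ or $p=\tau+1$, and $q_f(s)=q_f(s+1)=\tau$.
\end{proof}

\begin{lemma} \label{lem:C}
Let $f$ be a root sequence with $f_\tau+2<f_{\tau+1}$, where $1 \le \tau \le n-1$. Put $s=f_\tau$ and $d=f \cup \{s+1,s+2\}$.
\begin{enumerate}[\rm (a)]
\item If $f' \le f$, then $\langle \beta(M_d),\gamma(\cE_{f'}) \rangle_s=0$.
\item If $\gamma$ is a C-table with $\gamma_{q,j}=0$ whenever $q \ge 1$ and $j \le f_q$, then
\[
\langle \beta(M_d),\gamma \rangle_s=\beta_{\tau+1,s+2}(M_d)\,\gamma_{\tau,s+2}-\beta_{\tau,s+1}(M_d)\,\gamma_{\tau,s+1}.
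\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_p=f_{p+1}$ for $p<\tau$, then $d_\tau=s+1$ and $d_{\tau+1}=s+2$, and $d_p=f_{p-1}$ for $p \ge \tau+2$. Consider a non-zero term of \eqref{eq:euler}. It has $j=d_p$, and we put $i=p-q$. In (a) we have $j \notin f'$ and $q=q_{f'}(j)$, while in (b) we have $q \le q_f(j)$. This gives:
\[
\begin{array}{l|l|l|l}
 & \text{degree} & \text{(a)} & \text{(b)} \\ \hline
p<\tau & j \le s & i<0 & i \ge 0 \\
p=\tau & j=s+1 & i \le 0 & i \ge 0 \\
p=\tau+1 & j=s+2 & i \le 1 & i \ge 1 \\
p \ge \tau+2 & j>s+2 & i \le 1 & i \ge 2
\end{array}
\]
In (a), no such term has $(i,j) \in \Sigma_s$. In (b), all of them do, except those with $(p,q)=(\tau,\tau)$ and $(p,q)=(\tau+1,\tau)$. By \eqref{eq:euler}, the pairing is minus the sum of these two terms.
\end{proof}

\section{Decompositions at a point of the torus} \label{sec:point}

In this section we fix $\xi \in \Omega$ and integers $a \le b$, and we make $\bR$ into an $\rR(G)$-algebra by evaluation at $\xi$. The non-zero entries of $\beta(M_d)$ and $\gamma(\cE_f)$ become positive real numbers. We show that the cones spanned by these tables are cut out by finitely many inequalities, the list of which does not depend on $\xi$.

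\subsection{Betti tables}

Let $\beta$ be a B-table lying in $[a,b]$. Its {\bf test vector} is the finite list consisting of the entries $\beta_{p,j}$ with $a+p \le j \le b+p$, and the pairings $\langle \beta,\gamma(\cE_f) \rangle_s$, where $(f,s)$ arises as in Lemma~\ref{lem:B} from some $d \in \cD(a,b)$.

\begin{proposition} \label{prop:pointB}
Let $\beta$ be a real B-table lying in $[a,b]$ whose test vector is nonnegative. Then $\beta$ is a nonnegative combination of the tables $\beta(M_d)$ with $d \in \cD(a,b)$.
\end{proposition}

\begin{proof}
Write $\cD=\cD(a,b)$. Call an index $\tau$ {\bf movable} for $d \in \cD$ if $d+\epsilon_\tau \in \cD$. Every element of $\cD$ other than the largest has a movable index, namely the last $p$ with $d_p<b+p$. We construct pairs $(d,\beta')$, with $d$ increasing, that satisfy:
\begin{enumerate}[(i)]
\item $\beta-\beta'$ is a nonnegative combination of the $\beta(M_{d'})$ with $d' \in \cD$ and $d'<d$;
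\item $\beta'_{p,j}=0$ for $j<d_p$;
\item $\beta'_{\tau,d_\tau} \ge 0$ for every $\tau$ that is movable for $d$.
\end{enumerate}
We start with the smallest element of $\cD$ and $\beta'=\beta$.

Suppose that $d$ is not the largest element. Let $c \ge 0$ be the minimum of $\beta'_{\tau,d_\tau}/\beta_{\tau,d_\tau}(M_d)$ over the movable $\tau$, and suppose it is attained at $\sigma$. Put $\beta''=\beta'-c\,\beta(M_d)$. Then $\beta''_{\sigma,d_\sigma}=0$, so the pair $(d+\epsilon_\sigma,\beta'')$ satisfies (i) and (ii). To check (iii), let $\tau$ be movable for $d+\epsilon_\sigma$. There are three cases.
\begin{itemize}
\item Suppose $\tau \ne \sigma$ and $\tau$ is movable for $d$. Then $\beta''_{\tau,d_\tau} \ge 0$ by the choice of $c$.
\item Suppose $\tau=\sigma$. No $\beta(M_{d'})$ with $d' \le d$ has an entry at $(\sigma,d_\sigma+1)$, so $\beta''_{\sigma,d_\sigma+1}=\beta_{\sigma,d_\sigma+1} \ge 0$.
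\item Suppose $\tau$ is not movable for $d$. Then $\sigma=\tau+1$ and $d_{\tau+1}=d_\tau+1$. With $f$ and $s$ as in Lemma~\ref{lem:B}, the two parts of that lemma give
\[
0 \le \langle \beta,\gamma(\cE_f) \rangle_s=\langle \beta'',\gamma(\cE_f) \rangle_s=\beta''_{\tau,s}\,\gamma_{\tau,s}(\cE_f).
\]
Hence $\beta''_{\tau,d_\tau} \ge 0$.
\end{itemize}

We eventually reach $d=(b,b+1,\dots,b+n)$. The table $\beta'$ is then supported on the positions $(p,b+p)$. The Laurent polynomial $\sum (-1)^p\beta'_{p,b+p}t^{b+p}$ is divisible by $e(t)$, so it is a scalar multiple of $t^be(t)$. The same is true for $\beta(M_d)$, so $\beta'=c\,\beta(M_d)$ for some $c \in \bR$. Every $d'<d$ in $\cD$ has $d'_0<b$. Thus $\beta'_{0,b}=\beta_{0,b} \ge 0$, and $c \ge 0$.
\end{proof}

\subsection{Cohomology tables}

Let $\gamma$ be a C-table lying in $[a,b]$. Its {\bf test vector} consists of the entries $\gamma_{q,j}$ with $a \le j \le b+n$, and the pairings $\langle \beta(M_d),\gamma \rangle_s$, where $(d,s)$ arises as in Lemma~\ref{lem:C} from some $f \in \cF(a,b)$.

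\begin{proposition} \label{prop:pointC}
Let $\gamma$ be a real C-table lying in $[a,b]$ whose test vector is nonnegative. Then $\gamma$ is a nonnegative combination of the tables $\gamma(\cE_f)$ with $f \in \cF(a,b)$.
\end{proposition}

\begin{proof}
Write $\cF=\cF(a,b)$, and call $\tau$ movable for $f \in \cF$ if $f+\epsilon_\tau \in \cF$. In that case $\gamma_{\tau,f_\tau+1}(\cE_f)>0$. Starting with the smallest element of $\cF$ and $\gamma'=\gamma$, we construct pairs $(f,\gamma')$ that satisfy:
\begin{enumerate}[(i)]
\item $\gamma-\gamma'$ is a nonnegative combination of the $\gamma(\cE_{f'})$ with $f' \in \cF$ and $f'<f$;
\item $\gamma'_{q,j}=0$ for $q \ge 1$ and $j \le f_q$;
\item $\gamma'_{\tau,f_\tau+1} \ge 0$ for every $\tau$ that is movable for $f$.
\end{enumerate}

Suppose that $f$ is not the largest element. Let $c \ge 0$ be the minimum of $\gamma'_{\tau,f_\tau+1}/\gamma_{\tau,f_\tau+1}(\cE_f)$ over the movable $\tau$, attained at $\sigma$, and put $\gamma''=\gamma'-c\,\gamma(\cE_f)$. Then $\gamma''_{\sigma,f_\sigma+1}=0$, so $(f+\epsilon_\sigma,\gamma'')$ satisfies (i) and (ii). Let $\tau$ be movable for $f+\epsilon_\sigma$.
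\begin{itemize}
\item Suppose $\tau \ne \sigma$ and $\tau$ is movable for $f$. Then $\gamma''_{\tau,f_\tau+1} \ge 0$ by the choice of $c$.
\item Suppose $\tau=\sigma$. Then $f_\tau+2<f_{\tau+1}$. With $d$ and $s$ as in Lemma~\ref{lem:C}, we get
\[
0 \le \langle \beta(M_d),\gamma \rangle_s=\langle \beta(M_d),\gamma'' \rangle_s=\beta_{\tau+1,s+2}(M_d)\,\gamma''_{\tau,s+2}.
\]
Hence $\gamma''_{\tau,f_\tau+2} \ge 0$.
\item Suppose $\tau$ is not movable for $f$. Then $f_{\tau+1}=f_\tau+1$. For $f' \le f$, the entry $\gamma_{\tau,j}(\cE_{f'})$ vanishes when $j \ge f_{\tau+1}$. Hence $\gamma''_{\tau,f_\tau+1}=\gamma_{\tau,f_\tau+1} \ge 0$.
\end{itemize}

We eventually reach $f=(b+1,\dots,b+n-1)$. By (ii) and \eqref{eq:window}, the table $\gamma'$ is then supported on the positions $(0,j)$ with $j \le b$ and $(n-1,j)$ with $j \ge b+n$. By \eqref{eq:rec}, a C-table with this support is determined by its entry at $(0,b)$. Thus $\gamma'=c\,\gamma(\cE_f)$ for some $c \in \bR$. Every $f'<f$ in $\cF$ has $f'_1 \le b$, and so $\gamma_{0,b}(\cE_{f'})=0$. Thus $\gamma'_{0,b}=\gamma_{0,b} \ge 0$, and $c \ge 0$.
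\end{proof}

\section{From points to characters} \label{sec:patch}

A rational function that is positive on $\Omega$ need not belong to $K_+$. For example, $(x-y)^2+1$ does not, since the top degree form of a non-zero element of $K_+$ is again positive on $\Omega$. In \S\ref{ss:bounded} we recall a condition that does suffice. In \S\ref{ss:patch} we use it to pass from the decompositions of \S\ref{sec:point} to a decomposition over $K_+$.

\subsection{Bounded functions} \label{ss:bounded}

Let $\cB \subset K$ be the set of fractions $P/Q$, with $P,Q \in \bQ[\Lambda]$, such that $Q \ne 0$ has nonnegative coefficients and every monomial of $P$ occurs in $Q$. No cancellation occurs in a product of two such denominators, so $\cB$ is a $\bQ$-subalgebra of $K$.

\begin{lemma} \label{lem:handelman}
If $\varphi \in \cB$ and $\inf_\Omega \varphi>0$, then $\varphi \in K_+$.
\end{lemma}

\begin{proof}
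Write $\varphi=P/Q$ as above, and let $x^{u_1},\dots,x^{u_m}$ be the monomials of $Q$. The quotient $Q/\sum x^{u_i}$ belongs to $K_+$ and lies between two positive constants on $\Omega$. We may therefore assume $Q=\sum x^{u_i}$. Put $y_i=x^{u_i}/Q$. Then $\varphi=L(y)$ for a linear form $L$ with rational coefficients, and $y$ maps $\Omega$ into the standard simplex $\Delta \subset \bR^m$.

Let $g_1,\dots,g_r$ be homogeneous binomials generating the toric ideal of homogeneous relations among the $y_i$. Their common zero set in $\Delta$ is the closure of $y(\Omega)$ \cite[Theorem~3.2]{gms}, and $L$ is positive there. By compactness, $L+C\sum g_i^2$ is positive on all of $\Delta$ for some integer $C$. Homogenize this polynomial using the sum of the variables, and call the resulting form $H$. P\'olya's theorem \cite[Theorem~56]{hlp} states that a form positive on $\Delta$ has nonnegative coefficients after multiplication by a high power of the sum of the variables. Since $\sum y_i=1$ and $H(y)=\varphi$, it follows that $\varphi$ is a polynomial in the $y_i$ with nonnegative rational coefficients.
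\end{proof}

\subsection{The patching theorem} \label{ss:patch}

\begin{theorem} \label{thm:patch}
Let $v,r_1,\dots,r_N \in K_+^m$. Suppose that, for every $\xi \in \Omega$, each nonnegative vector in the real span of $v(\xi),r_1(\xi),\dots,r_N(\xi)$ is a nonnegative combination of $r_1(\xi),\dots,r_N(\xi)$. Then $v=\sum c_ir_i$ for some $c_i \in K_+$.
\end{theorem}

We first prove a statement about real matrices. Write $\one$ for the vector $(1,\dots,1) \in \bR^m$, and call a vector positive if all of its entries are positive.

\begin{lemma} \label{lem:select}
Let $\cY$ be a compact set of real $m \times N$ matrices, all of the same rank $\rho$. Suppose that the equation $Zw=\one$ has a positive solution $w$ for each $Z \in \cY$. Then there are polynomials $\delta,c_1,\dots,c_N$ in the matrix entries, with rational coefficients, that are positive on $\cY$ and satisfy $Z\,c(Z)=\delta(Z)\one$ for all $Z \in \cY$.
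\end{lemma}

\begin{proof}
Let $\delta_i(Z)$ be the $i$th elementary symmetric function of the eigenvalues of $ZZ^t$. It is a polynomial in $Z$ with integer coefficients, and $\delta=\delta_\rho$ is positive on $\cY$. Put
\[
\Gamma(Z)=Z^t\sum_{i=0}^{\rho-1} (-1)^i\delta_{\rho-1-i}(Z)\,(ZZ^t)^i.
\]
Let $Z \in \cY$. The Cayley--Hamilton theorem, applied to the restriction of $ZZ^t$ to the image of $Z$, shows that $Z\,\Gamma(Z)u=\delta(Z)u$ for all $u$ in that image. The image contains $\one$. Hence, for every $w \in \bR^N$, the vector
\[
c(Z,w)=\delta(Z)w+\Gamma(Z)(\one-Zw)
\]
satisfies $Z\,c(Z,w)=\delta(Z)\one$.

Given $Z_0 \in \cY$, choose a positive $w_0$ with $Z_0w_0=\one$. Then $c(Z_0,w_0)=\delta(Z_0)w_0$ is positive, and so $c(Z,w_0)$ is positive for $Z$ near $Z_0$. Since $c(Z,w)$ is affine in $w$, a partition of unity yields a continuous map $w \colon \cY \to \bR^N$ such that $c(Z,w(Z))$ is positive on $\cY$. By compactness and the Weierstrass approximation theorem, we can take $w$ to be a polynomial map with rational coefficients. Now put $c(Z)=c(Z,w(Z))$.
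\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
We may assume $v \ne 0$. Let $J$ be the set of coordinates in which $v$ is zero. Discard each $r_i$ that is zero or that has a non-zero entry in $J$. The hypothesis still holds. Indeed, a non-zero element of $K_+$ is positive at every $\xi$, so a vector with such an entry cannot appear in a nonnegative combination that vanishes on $J$. We may then delete the coordinates in $J$. Rescale the remaining coordinates so that $v=\one$, and then rescale each $r_i$ so that its entries sum to $1$. These rescalings are by non-zero elements of $K_+$, and affect neither the hypothesis nor the conclusion.

Let $Y$ be the matrix with columns $r_i$. Each entry has the form $P/(P+P')$, where $P$ and $P'$ have nonnegative coefficients, and so belongs to $\cB$. Let $\cY$ be the closure of $\{Y(\xi) \mid \xi \in \Omega\}$. It is compact and connected. We verify the hypotheses of Lemma~\ref{lem:select}.

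Fix $\xi$ and write $Z=Y(\xi)$. The image of $Z$ contains $\one$, and every nonnegative $u$ in this image is of the form $Zw$ with $w$ nonnegative. Since the columns of $Z$ sum to $1$, such a $w$ satisfies $\sum w_i=\sum u_k$. We use this in two ways.

First, take $u=\one-\frac{1}{N}\sum_i r_i(\xi)$, which is nonnegative. We obtain a solution of $Zw=\one$ with $1/N \le w_i \le m$ for all $i$. By compactness, every matrix in $\cY$ has such a solution.

Second, let $u$ be a Euclidean unit vector in the image of $Z$. Then $\one \pm u$ is nonnegative, so $\one \pm u=Zw^{\pm}$ with $w^{\pm}$ nonnegative. The vector $w=(w^+-w^-)/2$ satisfies $Zw=u$ and $\sum |w_i| \le m$. It follows that every non-zero singular value of $Z$ is at least $1/m$. By continuity, no matrix in $\cY$ has a singular value in the interval $(0,1/m)$. The rank is therefore locally constant on $\cY$, and hence constant.

Let $\delta$ and $c_i$ be the polynomials provided by Lemma~\ref{lem:select}. The elements $\delta(Y)$ and $c_i(Y)$ belong to $\cB$. They are bounded below on $\Omega$ by a positive constant, because $\cY$ is compact. By Lemma~\ref{lem:handelman} they belong to $K_+$. The identity $\sum c_i(Y)r_i=\delta(Y)\one$ holds at each point of $\Omega$, and therefore holds in $K^m$. Dividing by $\delta(Y)$ completes the proof.
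\end{proof}

\section{The main theorems} \label{sec:main}

We now combine the preceding sections. The decomposition theorems are proved in \S\ref{ss:main}, and the bounds on characters in \S\ref{ss:mult}.

\subsection{Decompositions} \label{ss:main}

\begin{theorem} \label{thm:char}
Let $G$ be connected. For a B-table $\beta$ over $\rR(G)$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item For some representation $W \ne 0$, the table $[W]\beta$ is the Betti table of a finite length module.
\item All entries of $\beta$, and all pairings $\langle \beta,\gamma(\cE_f) \rangle_s$, are stably positive.
\item For some representations $W \ne 0$ and $W_d$, we have a finite sum $[W]\beta=\sum_d [W_d]\beta(M_d)$.
\end{enumerate}
For a C-table $\gamma$ over $\rR(G)$, the following are equivalent:
\begin{enumerate}[\rm (a$'$)]
\item For some representation $W \ne 0$, the table $[W]\gamma$ is the cohomology table of a bundle.
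\item All entries of $\gamma$, and all pairings $\langle \beta(M_d),\gamma \rangle_s$, are stably positive.
\item For some representations $W \ne 0$ and $W_f$, we have a finite sum $[W]\gamma=\sum_f [W_f]\gamma(\cE_f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:pos} and Lemma~\ref{lem:clear} show that (a) implies (b). The module $\bigoplus W_d \otimes M_d$ shows that (c) implies (a).

Assume (b), and choose $a \le b$ so that $\beta$ lies in $[a,b]$. Let $v$ be the test vector of $\beta$, and for $d \in \cD(a,b)$ let $r_d$ be the test vector of $\beta(M_d)$. The entries of $v$ belong to $K_+$ by assumption, and those of $r_d$ do by Proposition~\ref{prop:pos}. Fix $\xi \in \Omega$. The test vector depends linearly on the table, so any vector in the span of $v(\xi)$ and the $r_d(\xi)$ is the test vector of a real B-table lying in $[a,b]$. If it is nonnegative, then it is a nonnegative combination of the $r_d(\xi)$, by Proposition~\ref{prop:pointB}.

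Theorem~\ref{thm:patch} now gives $v=\sum c_dr_d$ with $c_d \in K_+$. A table lying in $[a,b]$ is determined by its test vector, so $\beta=\sum c_d\beta(M_d)$. Lemma~\ref{lem:clear} yields (c).

The same argument applies to C-tables, with $\cE_f$, $\cF(a,b)$ and Proposition~\ref{prop:pointC} in place of $M_d$, $\cD(a,b)$ and Proposition~\ref{prop:pointB}.
\end{proof}

\begin{theorem} \label{thm:main}
Let $G$ be any reductive group acting linearly on $V$.
\begin{enumerate}[\rm (a)]
\item For each finite length module $M$, there are representations $W \ne 0$ and $W_d$, almost all zero, such that $[W]\beta(M)=\sum_d [W_d]\beta(M_d)$.
\item For each bundle $\cE$, there are representations $W \ne 0$ and $W_f$, almost all zero, such that $[W]\gamma(\cE)=\sum_f [W_f]\gamma(\cE_f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For connected $G$ this is contained in Theorem~\ref{thm:char}. In general, apply that case to the identity component $G^\circ$, and induce to $G$. Since $\Ind_{G^\circ}^G(W \otimes U) \cong \Ind_{G^\circ}^G(W) \otimes U$ for any representation $U$ of $G$, the induced representations satisfy the required identities.
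\end{proof}

\begin{remark}
Take $G=\GL(V)$. After a degree shift and a determinant twist, $M_d$ is the cokernel of a Pieri map between polynomial representations, as in \cite{sw}. The twist can be absorbed into $W_d$, and a further common twist makes $W$ and all the $W_d$ polynomial. Theorem~\ref{thm:main}(a) is thus the weak conjecture of \cite{sw}. Unlike in the case of the trivial group, we do not assert that the sequences $d$ with $W_d \ne 0$ form a chain.
\end{remark}

\subsection{Multiplicity bounds} \label{ss:mult}

The original motivation for \cite{bs} was the multiplicity conjecture of Herzog, Huneke and Srinivasan, and their deduction of it has an equivariant analogue. For a degree sequence $d$ with $d_0=0$, put
\[
\theta(d)=[M_d]/\beta_{0,0}(M_d) \in K_+.
\]

\begin{corollary} \label{cor:mult}
Let $G$ be connected, and let $M \ne 0$ be a finite length module generated in degree $0$. Let $d^-_p$ and $d^+_p$ be the least and greatest $j$ with $\beta_{p,j}(M) \ne 0$. Then both
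\[
\frac{[M]}{\beta_{0,0}(M)}-\theta(d^-) \qquad \text{and} \qquad \theta(d^+)-\frac{[M]}{\beta_{0,0}(M)}
\]
belong to $K_+$.
\end{corollary}

At the identity of $T$ we have $\theta(d)=d_1 \cdots d_n/n!$, and the corollary gives the usual bounds on the length of $M$. We need one lemma.

\begin{lemma} \label{lem:mono}
If $d \le d'$ and $d_0=d'_0=0$, then $\theta(d')-\theta(d) \in K_+$.
\end{lemma}

\begin{proof}
We can pass from $d$ to $d'$ through degree sequences by repeatedly increasing the last entry in which they differ. We may thus assume $d'=d+\epsilon_p$ with $p \ge 1$. Put $u=d_p$ and $D=d \setminus \{0,u\}$. We will prove the identity
\begin{equation} \label{eq:plucker}
[M_{d'}]\,\beta_{0,0}(M_d)-[M_d]\,\beta_{0,0}(M_{d'})=[\bS(D \cup \{0\})]\,[M_{D \cup \{u,u+1\}}]
\end{equation}
for the group $\GL(V)$. The lemma follows by restriction to $G$.

Let $x_1,\dots,x_n$ be the weights of $V$, and let $\Delta=\prod_{i<j}(x_i-x_j)$. Consider the column vectors $z_j=(1,x_1^{-j},\dots,x_n^{-j})^t$ and $z=(1,0,\dots,0)^t$. The Weyl character formula gives the first of the following identities. The second comes from \eqref{eq:hilb} at $t=1$, by expansion along the first row.
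\[
[\bS(\{u_1<\cdots<u_n\})]=\frac{\det(z,z_{u_1},\dots,z_{u_n})}{\Delta}, \qquad
[M_d]=\frac{\det(z_{d_0},\dots,z_{d_n})}{\Delta\prod_k (1-x_k)}.
\]
Apply the three-term Pl\"ucker relation to the four columns $z,z_0,z_u,z_{u+1}$, keeping the columns $z_j$ with $j \in D$ fixed. This gives \eqref{eq:plucker} up to sign. By the Weyl dimension formula, the value of $\theta(d)$ at $x=(1,\dots,1)$ is $d_1 \cdots d_n/n!$. The left side of \eqref{eq:plucker} is therefore positive at this point, and so the sign is as stated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
By Theorem~\ref{thm:main}, we can write $\beta(M)=\sum c_d\beta(M_d)$ with each $c_d$ a non-zero element of $K_+$. There is no cancellation in this sum. Hence each $d$ that occurs has $d_0=0$, and $d^-$ and $d^+$ are the termwise minimum and maximum of these $d$. In particular they are degree sequences. By \eqref{eq:hilb} we have $[M]=\sum c_d[M_d]$, and so
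\[
[M]-\theta(d^-)\beta_{0,0}(M)=\sum_d c_d\,\beta_{0,0}(M_d)\big(\theta(d)-\theta(d^-)\big).
\]
The right side belongs to $K_+$ by Lemma~\ref{lem:mono}. The same computation with $d^+$ gives the upper bound.
\end{proof}

\end{document}
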